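\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Limits of adiabatic compression of a trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it An optical dimple switched on reversibly in a harmonic trap lowers $T/T_F$ as $1/u$, where $u$ is the ratio of its depth to the initial Fermi energy. We ask what the same depth can achieve when the shape of the potential is free. For the semiclassical ideal gas we obtain the asymptotic optimum, proportional to $1/u^2$, with its constant. Using the exact spectrum, we construct a potential that reaches $T/T_F\le\exp(-cu^2/\ln u)$, with the same dimple and no loss of atoms. It stores the entropy in a band far narrower than the lowest band of any cubic lattice able to hold it. No potential of the same depth goes below $\exp(-Cu^{24})$.}
\end{abstract}

\maketitle

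Entropy is the main obstacle to the study of many low-temperature phases of atomic Fermi gases. A reversible change of the trap cannot remove it, but can move it away from the atoms of interest, as was first demonstrated with bosons \cite{Bose}. Viverit, Giorgini, Pitaevskii and Stringari \cite{VGPS} proposed to transfer part of a Fermi gas into a tight optical dimple of depth $U$. The temperature hardly changes while the Fermi energy grows from $\epsilon_F^0$ to about $U+\epsilon_F^0$, so that $T/T_F$ falls as $1/u$, with $u=U/\epsilon_F^0$.

Later proposals lower the temperature as well, by flattening the trap around the dimple \cite{Bernier,HoZhou}. Entropy redistribution is now used in Hubbard simulators \cite{Greiner}, and compression in a bosonic bath has given $T/T_F\simeq0.024$ \cite{Karpov}. It is also known that the narrow lowest band of a deep lattice cools adiabatically \cite{Blakie}, and that flat bands of tight-binding models retain entropy at $T=0$ \cite{Honecker}. To our knowledge, the lowest temperature allowed by a given optical depth has not been studied.

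Here we keep the resources of Ref.~\cite{VGPS}, namely the magnetic trap, the atom number, the entropy and the depth $U$. We also keep the whole gas in equilibrium. Only the shape of the optical potential is varied. For large $u$ we prove three results:

i) In the semiclassical description the smallest $T/T_F$ is $\tau/u^2$ to leading order, with an explicit constant $\tau$. A flat reservoir of the kind proposed in Refs.~\cite{Bernier,HoZhou} attains it.

ii) With the exact spectrum one can reach $T/T_F\le\exp(-cu^2/\ln u)$. This is the main result. It also beats the lowest band of a cubic lattice, whose relative width cannot be less than $e^{-Cu}$ if it is to hold the entropy.

iii) Every potential of depth $U$ gives $T/T_F\ge\exp(-Cu^{24})$. The ultimate limit is therefore exponential in a power of $u$.

The first part of the paper treats the semiclassical problem. In the second part we build the reservoir needed for ii), compute the temperature it produces, and derive iii). We end with the restrictions on these results.

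We set $k_B=1$. Each spin state contains $N$ atoms, and extensive quantities refer to one of them. The magnetic potential $V_{mag}$ is harmonic, with geometric mean frequency $\omega_{mag}$, and $\epsilon_F^0=\hbar\omega_{mag}(6N)^{1/3}$. The initial entropy is $Ns$, with $s>0$. A final potential $V$ is called admissible if
\begin{equation}
V_{mag}-U\le V\le V_{mag}. \label{adm}
\end{equation}
As in the thermodynamic calculation of Ref.~\cite{VGPS}, collisions maintain equilibrium but do not contribute to the energy. The entropy $S(T)$ of the ideal gas in the potential $V$, at fixed mean atom number $N$, increases with $T$. The final temperature is $T_f=\inf\{T>0:S(T)\ge Ns\}$, and $T_F=\mu-\inf V$, where $\mu$ is the chemical potential. Opening the magnetic trap leaves $s$ unchanged and only raises $u$, so this possibility is included.

The trap of Ref.~\cite{VGPS} is $V=\min(V_{opt},V_{mag})$, where
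\begin{equation}
V_{opt}=-U+\lambda^2V_{mag},\qquad \lambda=\omega_{opt}/\omega_{mag}.
\end{equation}
Up to its rim $V_{opt}=0$ the dimple holds a fraction $x=(u/\lambda)^3$ of the atoms. We fix $x\in(0,1)$, $s$ and the aspect ratios, let $N\to\infty$, and then take $u$ large. Positive constants $c,C$ may depend on the fixed parameters, but not on $u$, $N$ or $V$. The region $V_{mag}\le E$ has volume
\begin{equation}
{\cal V}(E)=\frac{4\pi}{3}\left(\frac{2E}{m\omega_{mag}^2}\right)^{3/2}.
\end{equation}

In the semiclassical description the gas at each point is uniform, with chemical potential $\mu-V$. We call the region $\mu-V\ge\epsilon_F^0$ the core. Let $\Theta(s)$ be the value of $T/T_F$ for a uniform ideal gas with entropy $s$ per atom. We claim that all admissible potentials whose core contains at least $[x-o(1)]N$ atoms satisfy
\begin{equation}
\frac{T_f}{T_F}\ge\frac{\tau-o(1)}{u^2},\quad
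\tau=\frac14\left[\frac{3\pi(1-x)}{4}\right]^{2/3}\!\Theta\!\left(\frac{s}{1-x}\right), \label{semi}
\end{equation}
as $u\to\infty$, and that equality holds for
\begin{equation}
V=\min\{V_{opt},\,\max(0,V_{mag}-U)\}. \label{flat}
\end{equation}

Consider first the entropy density $\sigma$ of a uniform gas as a function of its density $n$, at fixed $T$. Let $\alpha$ be the logarithm of the fugacity and $y=\epsilon/T-\alpha$. Differentiating $\sigma$ and $n$ with respect to $\alpha$ shows that $d\sigma/dn$ is the mean of $y$ with the weight $(y+\alpha)_+^{1/2}/\cosh^2(y/2)$. This mean is positive. It decreases with $\alpha$, because the ratio of the weights at a larger and a smaller $\alpha$ decreases with $y$. Hence $\sigma(n)$ is increasing and concave.

Since $V\le V_{mag}$, and since heating a harmonically trapped gas lowers its chemical potential, we have $\mu\le\epsilon_F^0$. Thus $T_F\le U+\epsilon_F^0$, and we may assume $T_f\le C\epsilon_F^0/u$.

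Two regions then carry negligible entropy. In the core $\alpha\ge u/C$, so the entropy per atom is $O(1/u)$. Where $V_{mag}>U+2\epsilon_F^0$ we have
\[
\alpha\le-(V_{mag}-U-\epsilon_F^0)/T_f,\qquad \sigma\le C\Lambda^{-3}e^{\alpha/2},
\]
with $\Lambda$ the thermal wavelength. As ${\cal V}(U)\Lambda^{-3}\le CN$, this region contributes at most $CNe^{-cu}$.

The rest of the gas has at most $[1-x+o(1)]N$ atoms, in a volume at most ${\cal V}(U)[1+O(1/u)]$. By concavity, its entropy cannot exceed that of the uniform gas with this atom number and volume. The Fermi temperature of that gas is, to leading order,
\begin{equation}
T_{res}=\frac14\left[\frac{3\pi(1-x)}{4}\right]^{2/3}\frac{\epsilon_F^0}{u}.
\end{equation}
It must hold an entropy $s/(1-x)-o(1)$ per atom. Therefore $T_f\ge[\Theta(s/(1-x))-o(1)]T_{res}$, which gives the bound (\ref{semi}).

Now take the admissible trap (\ref{flat}), with $T$ and $|\mu|$ at most of order $\epsilon_F^0/u$. The dimple holds $xN[1+O(u^{-2})]$ atoms, almost all in the core, and an entropy $O(Nu^{-2})$. The flat floor has volume ${\cal V}(U)(1-\lambda^{-3})$, and the outer wall gives relative corrections $O(T/U)$. The equations for the atom number and the entropy thus tend to those of the uniform gas just considered. They are monotonic in $\mu$ and $T$, so their solution converges too. Since $T_F/U\to1$, equality follows.

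For the parameters of Ref.~\cite{VGPS}, $T_i=0.25\,\epsilon_F^0$, $u=5$ and $\lambda=10$, one has $s\simeq2.25$, $x=1/8$ and $\Theta\simeq0.82$. The leading term of Eq.~(\ref{semi}) is then $0.013$, against about $0.04$ for the dimple alone.

We turn to the exact spectrum. To go below Eq.~(\ref{semi}), the reservoir must have many levels in a narrow interval. It must also have few levels below that interval, since these absorb atoms without storing entropy.

A lattice meets both needs only up to a point. Take a potential with $|V|\le U$ and cubic period $d$, and let $\phi_0$ be its periodic ground state. Kirsch and Simon \cite{KS} proved that the lowest band has a width of at least $(\min\phi_0/\max\phi_0)^2\hbar^2\pi^2/2md^2$. Harnack's inequality, applied along a chain of balls of radius $\xi_U=\hbar/\sqrt{2mU}$, gives $\min\phi_0/\max\phi_0\ge e^{-C(1+d/\xi_U)}$. The band has one state per cell, and each state carries an entropy of at most $\ln2$. Storing $Ns$ in a volume of order ${\cal V}(U)\sim Nu^3\xi_U^3$ requires $d\le Cu\xi_U$. The band is then at least $Ue^{-Cu}$ wide.

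Our way around this limit is to tune the tunneling within a cluster of wells instead of suppressing it. Equal hopping between all pairs of $M$ sites gives one low level and an $(M-1)$-fold degenerate one. Colin de Verdi\`ere \cite{CdV} used this fact, with a topological argument, to produce arbitrary degeneracies in three dimensions. We follow his idea. What we must add is a uniform bound on the potential and a small enough bound on the size of the cluster. In dimensionless units the statement is the following.

{\it There are absolute constants $K$, $C_1$ and $q_0$ such that for every integer $q\ge q_0$ there is a potential $v$ with these properties. It obeys $1-K\le v\le1$ and equals $1$ outside a cube $Q_0$ of side $\ell=10C_1q^2\ln q$. The lowest level of $h=-\nabla^2+v$ is nondegenerate and has energy $0$. The next level has energy $E_*<1/4$ and degeneracy exactly $q^3-1$.}

The proof starts with $M=q^3$ disjoint connected networks $\Gamma_i$ in the cubic lattice $\mathbb Z^3$, any two of which are joined by a bond. Such arrangements are known in graph theory \cite{Wood}, and we give an explicit one. Write $i=(a,b)$ with $0\le a<q$ and $0\le b<q^2$, and set $z_{aa'}=2(qa+a')$. With $a'$ running from $0$ to $q-1$, the network $\Gamma_i$ consists of:

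(a) the rows $(n_1,2b,z_{aa'})$, $-1\le n_1\le2q^2$, and the vertical segment joining their ends at $n_1=-1$;

(b) the columns $(2b,n_2,z_{a'a}+1)$, $-a-1\le n_2\le2q^2$, each attached by one bond to the vertical segment $(2b+1,-a-1,n_3)$, $0\le n_3\le2q^2$;

(c) the bond from $(2b,2b,z_{aa})$ to the site above it.

Different networks share no site. Rows have even height and $n_2\ge0$, while columns have odd height and even $n_1\ge0$. The segments in (a) have $n_1=-1$, and those in (b) have odd $n_1>0$ and $n_2<0$. Within each family, the coordinates of a site determine $(a,b)$.

Order each pair of distinct labels once, as $i=(a,b)$ and $j=(a',b')$. The bond $e_{ij}$ from $(2b',2b,z_{aa'})$ to the site above it joins a row of $\Gamma_i$ to a column of $\Gamma_j$. No two of these bonds share a site. Everything fits in a cube of side $3q^2$.

Now dilate the lattice by $2D+1$, where $1\le D\le q$. For each pair, add to $\Gamma_i$ an arm made of the initial part of $e_{ij}$, of length $\theta_{ij}D$ with $0\le\theta_{ij}\le1$. Let $X_i$ be the union of all axis-parallel unit cubes centered on points of $\Gamma_i$ or of its arms. The set $X=\bigcup_iX_i$ lies in a cube of side $10q^2D$. Lattice bonds with no common site are at least one spacing apart in the maximum norm, so
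\begin{equation}
{\rm dist}(X_i,X_j)\ge(2-\theta_{ij})D, \label{dist}
\end{equation}
whatever the lengths of the other arms. If $\theta_{ij}=1$, the sets $X_i$ and $X_j$ contain unit cubes whose centers are a distance $D+1$ apart.

We write $\eta=e^{-D}$. The symbol $p$ stands for a power of $q$ whose exponent may change from line to line, but is independent of $q$, $D$ and the $\theta_{ij}$. For example, the volume of $X$ is at most $p$. We will take $D=C_1\ln q$, with $C_1$ so large that $p\eta^{1/2}\to0$ as $q\to\infty$ for each of the finitely many $p$ that occur.

Let $Y(r)=e^{-r}/4\pi r$, the kernel of $(1-\nabla^2)^{-1}$, and define
\begin{equation}
\phi_i=Y*1_{X_i},\qquad \phi=\sum_i\phi_i,\qquad v=1-\frac{1_X}{\phi}, \label{pot}
\end{equation}
where $1_X$ is the indicator function of $X$. Then $0<\phi\le1$ and $h\phi=0$, so $\phi$ is the ground state. Each point of $X_i$ lies in a unit cube contained in $X_i$. Hence $\phi_i\ge Y(\sqrt3)\equiv1/K$ on $X_i$, and $1-K\le v\le1$.

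We next show that $h$ has at most $M$ states below an energy $g=1/p$. For a real wave function $\psi=f\phi$,
\begin{equation}
\langle\psi,h\psi\rangle=\int\phi^2|\nabla f|^2\ge K^{-2}\int_X|\nabla f|^2 .
\end{equation}
The set $X_i$ is covered by at most $p$ unit cubes contained in it. Any two of them are linked by a chain in which neighbors overlap in at least half their volume. By the Poincar\'e inequality for a cube, the averages of $f$ over neighbors differ by at most $C\|\nabla f\|_{L^2(X_i)}$. Impose the $M$ linear conditions that $f$ has zero average on one chosen cube of each $X_i$. Summing along the chains gives
\[
\int_X\psi^2\le\int_Xf^2\le p\int_X|\nabla f|^2\le p\langle\psi,h\psi\rangle .
\]
The form of $v$ also gives $\|\psi\|^2\le\langle\psi,h\psi\rangle+K\int_X\psi^2$. Thus $\|\psi\|^2\le p\langle\psi,h\psi\rangle$, and the min-max principle proves the claim.

The low-lying states are close to combinations of the $\phi_i$. From Eq.~(\ref{pot}),
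\begin{equation}
h\phi_i=1_{X_i}-1_X\,\phi_i/\phi . \label{hphi}
\end{equation}
By Eq.~(\ref{dist}), $\phi_i\le p\eta$ on $X_k$ for $k\ne i$. It follows that $1-\phi_i/\phi\le p\eta$ on $X_i$, and that $\|h\phi_i\|\le p\eta$. Multiply Eq.~(\ref{hphi}) by $\phi_j$, with $j\ne i$, and integrate. On every $X_k$ with $k\ne j$ the integrand has two small factors, and on $X_j$ we have $\phi_j/\phi=1+O(p\eta)$. Therefore
\begin{equation}
\langle\phi_j,h\phi_i\rangle=-t_{ij}+O(p\eta^2),\qquad t_{ij}=\int_{X_j}\phi_i . \label{hop}
\end{equation}
The geometry of the arms gives
\begin{equation}
\begin{aligned}
t_{ij}&\le p\eta^2 &&\text{if }\theta_{ij}=0,\\
t_{ij}&\ge Y(D+3)\ge\eta/p &&\text{if }\theta_{ij}=1 .
\end{aligned} \label{range}
\end{equation}
Since $Y*Y=e^{-r}/8\pi$, the overlaps $\langle\phi_i,\phi_j\rangle$ with $i\ne j$ are at most $p\eta$. Both $\|\phi_i\|^2$ and $w_i=\langle\phi_i,\phi\rangle$ lie between $K^{-2}$ and $p$.

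Let $\Pi$ project on the states of $h$ below $g$. Then $\|(1-\Pi)\phi_i\|\le\|h\phi_i\|/g\le p\eta$. The $M$ functions $\Pi\phi_i$ are thus nearly orthogonal, and form a basis of the range of $\Pi$. On this range $h\le p\eta$, so a gap separates it from the rest of the spectrum. The potential $v$ depends continuously on the $\theta_{ij}$ in $L^2$. Hence the resolvent of $h$, and with it $\Pi$, is continuous in norm.

Set $E_*=\eta^{3/2}$ and consider the real symmetric matrix
\begin{equation}
A_{ij}=\langle\phi_i,\Pi(h-E_*)\phi_j\rangle+E_*\frac{w_iw_j}{\|\phi\|^2}. \label{Adef}
\end{equation}
Its rows sum to zero, because $h\phi=0$ and $\sum_jw_j=\|\phi\|^2$. We also have
\[
|\langle\phi_i,(1-\Pi)h\phi_j\rangle|\le\|h\phi_i\|\,\|h\phi_j\|/g\le p\eta^2 .
\]
Together with Eq.~(\ref{hop}) and the bound on the overlaps, this yields for $i\ne j$
\begin{equation}
A_{ij}=-t_{ij}+\eta^{3/2}\frac{w_iw_j}{\|\phi\|^2}+O(p\eta^2).
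\end{equation}
The middle term lies between $\eta^{3/2}/p$ and $p\eta^{3/2}$. By Eq.~(\ref{range}), $A_{ij}$ is positive when $\theta_{ij}=0$ and negative when $\theta_{ij}=1$, for all values of the other parameters.

The Poincar\'e--Miranda theorem \cite{Miranda} states that continuous functions on a cube have a common zero if each takes opposite signs on its own pair of opposite faces. Some choice of arm lengths therefore makes all off-diagonal $A_{ij}$ vanish. The row sums then give $A=0$. By Eq.~(\ref{Adef}), this means that $h=E_*(1-|\phi\rangle\langle\phi|/\|\phi\|^2)$ on the range of $\Pi$, which proves the statement.

To use many clusters we must bound their influence on each other. Let $Q$ be the cube of side $3\ell$ concentric with $Q_0$. Let $\psi$ be a real normalized eigenfunction of energy $E\le1/2$, either of $h$ in all space or of $h$ in $Q$ with Neumann conditions. Put $F=\frac12\min\{{\rm dist}({\bf r},Q_0),\ell\}$. Multiplying the eigenvalue equation by $e^{2F}\psi$ gives Agmon's identity \cite{Agmon},
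\begin{equation}
\int|\nabla(e^F\psi)|^2+\int\big[v-E-|\nabla F|^2\big]e^{2F}\psi^2=0 .
\end{equation}
The bracket is at least $1/4$ outside $Q_0$. It is at least $-K$ inside, where $F=0$. The integral of $\psi^2+|\nabla\psi|^2$ outside the concentric cube of side $2\ell$ is therefore at most $Ce^{-\ell/2}$.

Take a smooth cutoff $\chi$, with bounded derivatives, that equals $1$ on this cube and vanishes near the boundary of $Q$. Every $\psi$ in the degenerate level then obeys
\begin{equation}
\|(h-E_*)\chi\psi\|\le Ce^{-\ell/4}\|\chi\psi\| . \label{quasi}
\end{equation}
Moreover, the second Neumann eigenvalue in $Q$ is at least $E_*-Ce^{-\ell/2}$. To see this, suppose that it is below $E_*$ and multiply the span of the two lowest Neumann states by $\chi$. Norms and energies change by at most $Ce^{-\ell/2}$, and the min-max principle for $h$ gives the bound.

We can now assemble the trap. Choose the energy unit $E_1=U/4K$ and the length unit $\xi=\hbar/\sqrt{2mE_1}$. Place $J$ disjoint copies of $Q$ in the shell $U/4\le V_{mag}\le3U/4$, and set $V=E_1(v-E_*)$ in each of them. Everywhere else keep $V=\min(V_{opt},V_{mag})$. Since $|V|\le U/4$ in the cells, Eq.~(\ref{adm}) holds.

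Let $J$ be the smallest integer such that
\begin{equation}
{\cal N}\equiv J(q^3-1)\ge Ne^{1+2s/(1-x)} . \label{count}
\end{equation}
The shell has a volume greater than ${\cal V}(U)/2=4\pi K^{-3/2}Nu^3\xi^3$. For $N\to\infty$ the cells fit in it if $u^3q^3/\ell^3\ge C$, that is, if $q\ln q\le cu$. We take the largest such $q$. Then
\begin{equation}
\ell\ge\frac{cu^2}{\ln u},\qquad \frac JN\le\frac{C}{q^3}.
\end{equation}

Let $H$ be the one-atom Hamiltonian in this trap, and put $\delta=CE_1e^{-\ell/4}$. The functions in Eq.~(\ref{quasi}) have disjoint supports in different cells, so $H$ has at least ${\cal N}$ levels in $[-\delta,\delta]$.

To bound the number $N_<$ of levels below $-\delta$, impose Neumann conditions on the cells and on a box enclosing the dimple. This can only lower the eigenvalues \cite{RS}. Each cell contributes at most one level, and the box at most $xN+o(N)$ by Weyl's law. The remaining region, where $V\ge0$, contributes none. For large $u$ we thus have $N'\equiv N-N_<\ge(1-x)N/2$.

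Consider the trial state in which the $N_<$ low levels are full and the other $N'$ atoms are spread evenly over ${\cal N}$ levels in $[-\delta,\delta]$. Its entropy is at least $N'\ln({\cal N}/N')$. Its energy exceeds the ground-state energy by at most $2\delta N'$. The thermal state has a lower free energy than the trial state, and an energy no lower than that of the ground state. Hence
\begin{equation}
S(T)\ge N'\left[\ln\frac{\cal N}{N'}-\frac{2\delta}{T}\right].
\end{equation}
At $T=2\delta$ the right side is at least $Ns$, by Eq.~(\ref{count}). We conclude that $T_f\le2\delta$.

It remains to locate $\mu$, for $0<T\le2\delta$. Since ${\cal N}>2N$, we have $\mu\le\delta$. Every admissible potential also satisfies
\begin{equation}
Z\equiv{\rm Tr}\,e^{-H/U}\le e\,(U/\hbar\omega_{mag})^3=6eNu^3 . \label{Z}
\end{equation}
The levels at or above $-\delta$ hold at least $N'$ atoms and at most $Ze^{(\mu+\delta)/T}$. Therefore $\mu\ge-\delta-T\ln(Cu^3)$. The dimple is filled to its rim, holds a fraction $x+o(1)$ of the atoms, and has $T_F=U[1+o(1)]$. This proves
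\begin{equation}
\frac{T_f}{T_F}\le\exp\left(-\frac{c\,u^2}{\ln u}\right). \label{main}
\end{equation}

The bound in the opposite direction rests on a theorem of Bourgain and Klein \cite{BK}. Let $v$ be a bounded potential in three dimensions, and let $E\le E_0$ and $0<\varepsilon\le1/2$. Count the Dirichlet eigenvalues of $-\nabla^2+v$ in $[E,E+\varepsilon]$ in a cube, per unit volume, and maximize over the position of the cube. As the cube grows, the upper limit of this number is at most $C[\ln(1/\varepsilon)]^{-1/8}$, with $C$ depending only on $\sup|v|$ and $E_0$. The same bound holds for uniformly bounded potentials on a sequence of growing cubes, since these can be placed far apart in a single potential.

Take any admissible $V$ and set $T=Ue^{-y}$ and $\Delta=Ue^{-y/2}$, with $y\ge\ln4$. For large $N$ we have $\mu\le2\epsilon_F^0\le U$, since there are at least $8N[1+o(1)]$ levels below $2\epsilon_F^0$. A level $E$ carries an entropy of at most $2e^{-|E-\mu|/2T}$. If $|E-\mu|>\Delta$, this is at most $2e^{-\Delta/4T}e^{-(E-\mu)/U}$. By Eq.~(\ref{Z}), all such levels together contribute at most $CNu^3\exp(-e^{y/2}/4)$.

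To count the other levels, let $B$ be the smallest cube, aligned with the trap axes, that contains the region $V_{mag}\le5U$. Its volume is at most $CNu^3\xi_U^3$, and $|V|\le CU$ inside it. Let $H_B$ be the Dirichlet Hamiltonian in $B$. Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $B$ and $\chi_2$ in the region $V_{mag}\ge4U$. The identity
\[
H=\sum_k\Big(\chi_kH\chi_k-\frac{\hbar^2}{2m}|\nabla\chi_k|^2\Big)
\]
has a gradient term smaller than $\Delta$ for large $N$, and $V\ge3U$ on the support of $\chi_2$. By min-max, $H$ has no more levels up to $\mu+\Delta$ than $H_B$ has up to $\mu+2\Delta$. It also has at least as many levels below $\mu-\Delta$ as $H_B$.

The number of levels of $H$ within $\Delta$ of $\mu$ is thus bounded by that of $H_B$ in $[\mu-\Delta,\mu+2\Delta]$. After shifting the energy by $\mu$, the theorem bounds it by $CNu^3y^{-1/8}$ for large $y$. Each of these levels carries at most $\ln2$. For $y=Cu^{24}$, with $C$ large enough, the total entropy is less than $Ns$. Since $T_F\le2U$, we obtain
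\begin{equation}
\frac{T_f}{T_F}\ge\exp(-Cu^{24}). \label{lower}
\end{equation}

These results have different practical standing. The trap (\ref{flat}) is simple, and its leading-order gain is about a factor of three at $u=5$. Equation (\ref{main}) is a statement of principle, which applies only at very large $u$ with our unoptimized constants. An error of at most $\delta'$ in the potential shifts each level by at most $\delta'$, and the argument then gives only $T_f\le2(\delta+\delta')$. Interaction shifts in the reservoir must be similarly small. We have also assumed equilibrium throughout and prove nothing about the time this requires, which should grow rapidly as the band narrows.

Schemes that cut the core off from the reservoir \cite{Bernier,HoZhou,Serwane}, or that use a second species as a bath \cite{Karpov}, are not subject to Eqs.~(\ref{semi}) and (\ref{lower}). The former would nevertheless benefit from Eq.~(\ref{main}). They exploit the small probability of a hole deep in the dimple, which at a depth $U/2$ below $\mu$ is less than $e^{-U/2T_f}$. In our trap this is doubly exponentially small in $u^2/\ln u$.

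In conclusion, the $1/u$ law of adiabatic compression is far from the limit set by the optical depth. The semiclassical optimum is $\tau/u^2$. With the exact spectrum, the largest attainable value of $\ln(T_F/T_f)$ lies between $cu^2/\ln u$ and $Cu^{24}$, beyond the linear growth allowed by the width of a lowest lattice band. We have not determined the exact power, which depends on how sharply a bounded potential can concentrate its low-lying levels.

\begin{thebibliography}{99}
\bibitem{Bose} P.~W.~H. Pinkse {\it et al.}, Phys. Rev. Lett. {\bf 78}, 990 (1997); D.~M. Stamper-Kurn {\it et al.}, {\it ibid.} {\bf 81}, 2194 (1998).
\bibitem{VGPS} L. Viverit, S. Giorgini, L.~P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 63}, 033603 (2001).
\bibitem{Bernier} J.-S. Bernier {\it et al.}, Phys. Rev. A {\bf 79}, 061601 (2009).
\bibitem{HoZhou} T.-L. Ho and Q. Zhou, arXiv:0911.5506; see also Proc. Natl. Acad. Sci. U.S.A. {\bf 106}, 6916 (2009).
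\bibitem{Greiner} C.~S. Chiu {\it et al.}, Phys. Rev. Lett. {\bf 120}, 243201 (2018); M. Xu {\it et al.}, Nature {\bf 642}, 909 (2025).
\bibitem{Karpov} K. Karpov {\it et al.}, arXiv:2607.15616.
\bibitem{Blakie} P.~B. Blakie and A. Bezett, Phys. Rev. A {\bf 71}, 033616 (2005).
\bibitem{Honecker} A. Honecker and J. Richter, arXiv:cond-mat/0511115.
\bibitem{KS} W. Kirsch and B. Simon, J. Funct. Anal. {\bf 75}, 396 (1987).
\bibitem{CdV} Y. Colin de Verdi\`ere, Comment. Math. Helv. {\bf 61}, 254 (1986); Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 20}, 599 (1987).
\bibitem{Wood} D.~R. Wood, New York J. Math. {\bf 17}, 627 (2011).
\bibitem{Miranda} C. Miranda, Boll. Un. Mat. Ital. (2) {\bf 3}, 5 (1940).
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Sec.~XIII.15.
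\bibitem{BK} J. Bourgain and A. Klein, Invent. Math. {\bf 194}, 41 (2013), Theorem 1.1; arXiv:1112.1716.
\bibitem{Serwane} F. Serwane {\it et al.}, Science {\bf 332}, 336 (2011).
\end{thebibliography}

\end{document}
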